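\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddc}{dd^c}
\newcommand{\dc}{d^c}
\DeclareMathOperator{\dist}{dist}

\title{\bf Continuity in complex Sobolev spaces via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Vu's theorem on the modulus of continuity
of complex Sobolev functions. The proof uses only a radial convolution and a
convex function of one real variable. It also reaches the endpoint exponents,
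which are optimal.
\end{abstract}

\noindent
\textbf{\textit{Keywords:}} complex Sobolev space, plurisubharmonic function,
modulus of continuity, diameter.

\medskip\noindent
\textbf{\textit{Mathematics Subject Classification 2020:}} 32U15, 32Q15, 46E35.

\section{Introduction}

Let $U$ be a bounded domain in $\C^n$, and put
$\dc:=\frac{i}{2\pi}(\bar\partial-\partial)$. A real function
$u\in W^{1,2}(U)$ lies in the complex Sobolev space $W^*(U)$ of Dinh and Sibony
\cite{DS} if $du\wedge\dc u$ is dominated by a closed positive $(1,1)$-current
of finite mass; see \cite{Nguyen,Vigny} for the theory of this space. We are
interested in the case where the current has a continuous potential, that is,
\begin{equation}\label{eq-main}
du\wedge\dc u\le\ddc\psi
\end{equation}
for some continuous psh function $\psi$ on $U$.

Put $L(r):=\max\{\log|\log r|,1\}$, and fix $M\ge1$, $\gamma_0>0$ and
$\gamma_1\in(0,1]$. We consider two conditions on $\psi$, each required for all
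distinct $x,y\in U$:
\begin{align}
|\psi(x)-\psi(y)|&\le M\,L(|x-y|)^{-1-\gamma_0},\label{eq-loglog}\\
|\psi(x)-\psi(y)|&\le M\,|x-y|^{\gamma_1}.\label{eq-holder}
\end{align}
The aim of this note is to give a simple proof of the following result.

\begin{theorem}\label{th-main}
Let $u\in W^{1,2}_{loc}(U)$ satisfy \eqref{eq-main}, where $\psi$ satisfies
\eqref{eq-loglog} or \eqref{eq-holder}. Then $u$ has a continuous
representative. For every compact $K\subset U$ and all distinct $x,y\in K$,
this representative satisfies
\begin{equation}\label{eq-goal}
|u(x)-u(y)|\le
\begin{cases}
C\,L(|x-y|)^{-\gamma_0/2}&\text{in case \eqref{eq-loglog}},\\[2pt]
C\,|x-y|^{\gamma_1/2}&\text{in case \eqref{eq-holder}},
\end{cases}
\end{equation}
where $C$ depends only on $U$, $K$, $M$ and on $\gamma_0$ or $\gamma_1$,
respectively.
\end{theorem}

This contains the main theorem of Vu \cite[Theorem 1.1]{Vu}, which is the same
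estimate for $u\in W^*(U)$ with any exponents strictly below $\gamma_0/2$ and
$\gamma_1/2$. The connectedness of $U$ is implicit in that statement: locally
constant functions satisfy \eqref{eq-main}, so on a general open set one can
only compare points in the same component.

Estimates of this type were obtained for distance functions of K\"ahler metrics
by Li \cite[Theorem 4.1]{Li} in the H\"older case, and by
Guedj--Guenancia--Zeriahi \cite{GGZ} in the $\log\log$ case. Two methods have
been used. The first is Morrey's comparison of averages on dyadic balls. It is
short, and in \cite{Li} it already gives the exponent $\gamma_1/2$. However, it
requires a Dini condition on the square root of the modulus of continuity of
$\psi$ (see \cite[Lemma 5]{GPTW}), which \eqref{eq-loglog} does not provide.
The second method writes $u(x)-u(y)$ as an integral against a kernel with poles
at $x$ and $y$, and applies the Cauchy--Schwarz inequality with a singular
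weight. Bianchi--Dinh \cite[Proposition 2.7]{BD} use it under another Dini-type
condition, and it is the method by which the $\log\log$ case is treated in
\cite{GGZ,Vu}. We have not found the exponent $\gamma_0/2$ in the literature.
Neither exponent in \eqref{eq-goal} can be increased; see
Example~\ref{ex-sharp}.

As in \cite{GGZ,Li,Vu}, the theorem yields a bound for distances. We record it
in local form. This is the estimate needed in each chart in the proof of
\cite[Corollary 1.2]{Vu} on families of Hermitian manifolds, now with the
endpoint exponents.

\begin{corollary}\label{cor-dist}
Let $\psi$ be a psh function on $U$ satisfying \eqref{eq-loglog} or
\eqref{eq-holder}, and let $V$ be a proper analytic subset of $U$. Let $\eta$
be a smooth Hermitian metric on $U\setminus V$ with $\eta\le\ddc\psi$ there,
and let $d_\eta$ be its distance. Then, for every compact $K\subset U$ and all
distinct $x,y\in K\setminus V$, the distance $d_\eta(x,y)$ is at most the
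right-hand side of \eqref{eq-goal}.
\end{corollary}

Our proof of Theorem \ref{th-main} follows the outline of the first method,
with one additional observation. Let $u_t,\psi_t$ be the radial convolutions of
$u,\psi$ at scale $e^{-t}$. It is classical that $\psi_t(x)$ is convex in $t$.
Under \eqref{eq-main}, the computation which proves this gives more:
\[
(\partial_tu_t)^2\le\partial_t^2\psi_t.
\]
As a result, the bound for $|u_{t+\ell}-u_t|$ grows only like
$\sqrt{\log(1+\ell)}$, whereas adding up dyadic steps gives a factor $\ell$. We
can thus pass from $t$ to $t^2$ in a single step, and the theorem follows by
summing a geometric series.

Restriction to complex lines and a weighted Cauchy--Schwarz inequality appear
here as they do in \cite{BD,Vu}, but the first is applied only to smooth
functions, and the weight is a linear function on an interval. We need no Green
functions, singular integrals or slicing of currents, and no inequality of
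Poincar\'e or Morrey.

\section{Proofs of the main results}

Fix a smooth radial function $\rho\ge0$ with compact support in the unit ball
of $\C^n$, whose integral for the Lebesgue measure $dw$ is $1$. For
$g\in L^1_{loc}(U)$ and $t\in\R$, the function
\[
g_t(x):=\int g(x+e^{-t}w)\rho(w)\,dw
\]
is defined and smooth at the points of $U$ with $\dist(x,\partial U)>e^{-t}$,
and $g_t\to g$ in $L^1_{loc}(U)$ as $t\to\infty$. Put
\begin{align*}
U_t&:=\{x\in U:\ \dist(x,\partial U)>e^{1-t}\},\\
m(t)&:=\sup\{|\psi(x)-\psi(y)|:\ x,y\in U,\ |x-y|\le e^{1-t}\}.
\end{align*}
The following lemma controls $u_t(x)$ in each of its two variables.

\begin{lemma}\label{le-key}
Let $u\in W^{1,2}_{loc}(U)$ and a continuous psh function $\psi$ satisfy
\eqref{eq-main}. Then, for $x\in U_t$ and $s\ge t$, we have
\begin{align}
|\nabla u_t(x)|^2&\le\|\Delta\rho\|_{L^1}\,e^{2t}\,m(t),\label{eq-space}\\
|u_s(x)-u_t(x)|^2&\le m(t)\log(1+s-t).\label{eq-scale}
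\end{align}
\end{lemma}

\begin{proof}
For $v\in\C^n$, write $\partial_v:=\sum_jv_j\,\partial/\partial z_j$.
Inequality \eqref{eq-main} means that
$|\partial_vu|^2\le\partial_v\bar\partial_v\psi$ as measures, for every $v$. By
the Cauchy--Schwarz inequality,
\[
|\partial_vu_t|^2\le\big(|\partial_vu|^2\big)_t\le\partial_v\bar\partial_v\psi_t.
\]
So the pair $(u_t,\psi_t)$ also satisfies \eqref{eq-main}, as is well known
\cite[Lemma 5]{Vigny}. Taking the trace and using $\int\Delta\rho\,dw=0$, we
get
\[
|\nabla u_t(x)|^2\le\Delta\psi_t(x)
=e^{2t}\int\big(\psi(x+e^{-t}w)-\psi(x)\big)\Delta\rho(w)\,dw.
\]
This proves \eqref{eq-space}.

For \eqref{eq-scale} we may assume that $u$ and $\psi$ are smooth. Indeed,
convolution preserves \eqref{eq-main} and does not increase $m$, and for fixed
$x,s,t$ the left-hand side of \eqref{eq-scale} is continuous in
$u\in L^1_{loc}$. Put $a:=t-1$ and
\[
f(\tau):=u_\tau(x),\qquad h(\tau):=\psi_\tau(x)-\psi(x)\qquad(\tau\ge a).
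\]
For $|w|\le1$, let $\tilde u,\tilde\psi$ be the pull-backs of $u,\psi$ by the
holomorphic map $\tau+i\theta\mapsto x+e^{-\tau-i\theta}w$. Pulling back
\eqref{eq-main} gives
\[
(\partial_\tau\tilde u)^2+(\partial_\theta\tilde u)^2
\le\partial_\tau^2\tilde\psi+\partial_\theta^2\tilde\psi.
\]
Since $\rho$ is radial, the integrals of $\tilde u$ and $\tilde\psi$ against
$\rho(w)\,dw$ are $u_\tau(x)$ and $\psi_\tau(x)$, whatever the value of
$\theta$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-convex}
f'(\tau)^2\le\int(\partial_\tau\tilde u)^2\rho\,dw
\le(\partial_\tau^2+\partial_\theta^2)\int\tilde\psi\,\rho\,dw=h''(\tau).
\end{equation}
In particular $h$ is convex. It tends to $0$ at $+\infty$, so $h\ge0$ and
$h'\le0$. An integration by parts now gives
\[
\int_a^s(\tau-a)h''(\tau)\,d\tau=(s-a)h'(s)-h(s)+h(a)\le h(a)\le m(t).
\]
Combining this with \eqref{eq-convex} and the Cauchy--Schwarz inequality, we
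obtain
\[
|f(s)-f(t)|^2
\le\int_t^s(\tau-a)f'(\tau)^2\,d\tau\cdot\int_t^s\frac{d\tau}{\tau-a}
\le m(t)\log(1+s-t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
The constants implied by $\lesssim$ depend only on the data listed in the
theorem. For $t\ge4$, define
\begin{align*}
t^+&:=t^2,&\varepsilon(t)&:=(\log t)^{-\gamma_0/2}
&&\text{in case \eqref{eq-loglog}},\\
t^+&:=t+1,&\varepsilon(t)&:=e^{-\gamma_1t/2}
&&\text{in case \eqref{eq-holder}}.
\end{align*}
In the first case $m(t)\lesssim(\log t)^{-1-\gamma_0}$ and
$\log(1+t^+-t)\le2\log t$. In the second, $m(t)\lesssim e^{-\gamma_1t}$ and
$\log(1+t^+-t)=\log2$. So in both cases Lemma \ref{le-key} gives
\begin{equation}\label{eq-step}
|\nabla u_t|\lesssim e^t\varepsilon(t)\quad\text{and}\quad
|u_{t^+}-u_t|\lesssim\varepsilon(t)\qquad\text{on }U_t.
\end{equation}
Moreover $\varepsilon(t^+)=q\,\varepsilon(t)$, where $q<1$ equals
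$2^{-\gamma_0/2}$ or $e^{-\gamma_1/2}$.

Let $t_0:=t$ and $t_{k+1}:=t_k^+$. Then
$|u_{t_{k+1}}-u_{t_k}|\lesssim q^k\varepsilon(t)$ on $U_t$, so $u_{t_k}$
converges uniformly there. The limit is continuous and equals $u$ almost
everywhere. As the sets $U_t$ exhaust $U$, the function $u$ has a continuous
representative on $U$, and
\begin{equation}\label{eq-approx}
|u-u_t|\lesssim\varepsilon(t)\qquad\text{on }U_t.
\end{equation}

Since $U$ is connected, we may enlarge $K$ so that it is connected. Put
$\delta:=\min\{e^{-4},\frac14\dist(K,\partial U)\}$. Let $x,y\in K$ with
$|x-y|=e^{-t}\le\delta$. Then $t\ge4$ and the segment $[x,y]$ lies in $U_t$.
By \eqref{eq-step} and \eqref{eq-approx},
\[
|u(x)-u(y)|\le2\sup_{U_t}|u-u_t|+e^{-t}\sup_{U_t}|\nabla u_t|
\lesssim\varepsilon(t).
\]
This is \eqref{eq-goal} for $|x-y|\le\delta$. Finally, cover $K$ by finitely
many balls of diameter $\delta$. The interval $u(K)$ is then covered by the
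same number of sets of diameter $\lesssim1$, so its length is $\lesssim1$. This
gives \eqref{eq-goal} for $|x-y|>\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-dist}]
Fix $x\in K\setminus V$ and $N>0$, and put $u:=\min\{d_\eta(x,\cdot),N\}$ on
$U\setminus V$. This function is $1$-Lipschitz for the Riemannian metric
$|v|_\eta^2=\eta(v,Jv)$, where $J$ is the complex structure. Hence, at almost
every point and for every real tangent vector $v$,
\[
(du\wedge\dc u)(v,Jv)=\frac1{2\pi}\big(du(v)^2+du(Jv)^2\big)\le\eta(v,Jv).
\]
Thus \eqref{eq-main} holds on $U\setminus V$. Since $\ddc\psi$ has locally
finite mass in $U$, the pointwise gradient of $u$ is in $L^2_{loc}(U)$. The set
$V$ has real codimension at least $2$, so almost every real line parallel to a
coordinate axis misses it. Integrating by parts along these lines shows that
$u\in W^{1,2}_{loc}(U)$, with the same gradient. As $du\wedge\dc u$ has no mass
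on $V$ and $\ddc\psi\ge0$, inequality \eqref{eq-main} holds on $U$. The
continuous representative of $u$ agrees with $u$ on $U\setminus V$, so it
suffices to apply Theorem \ref{th-main} and let $N\to\infty$.
\end{proof}

We end by checking that the exponents are optimal. Similar radial examples
appear in \cite{GGZ} and at the end of \cite{Vu}, where the example is due to
Vigny.

\begin{example}\label{ex-sharp}
Let $U$ be a small disc centered at $0$ in $\C$, and write $t=-\log|z|$. Put
$u:=f(t)$ and $\psi:=h(t)$, both extended by $0$ at the origin, where
\[
(f,h)=\Big(\frac2{\gamma_0}(\log t)^{-\gamma_0/2},\ (\log t)^{-1-\gamma_0}\Big)
\qquad\text{or}\qquad
(f,h)=\big(e^{-\gamma_1t/2},\ e^{-\gamma_1t}\big).
\]
Away from the origin, \eqref{eq-main} reads $(f')^2\le h''$. This is clear for
the second pair. For the first,
\[
f'(t)^2=\frac1{t^2(\log t)^{2+\gamma_0}},\qquad
h''(t)=(1+\gamma_0)\Big(1+\frac{2+\gamma_0}{\log t}\Big)f'(t)^2.
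\]
In both cases $u$ is continuous and $\int^\infty(f')^2\,dt<\infty$, so
$u\in W^{1,2}(U)=W^*(U)$. The function $\psi$ is subharmonic because $h$ is
convex and decreasing. Hence \eqref{eq-main} holds on all of $U$.

Since $h''+h'\le0$ for large $t$, the function $\psi$ is increasing and concave
in $|z|$ near $0$. It follows that $|\psi(z)-\psi(z')|\le h(-\log|z-z'|)$ on
$U$, which is \eqref{eq-loglog}, respectively \eqref{eq-holder}, with $M=1$. On
the other hand, $|u(z)-u(0)|$ equals $\frac2{\gamma_0}L(|z|)^{-\gamma_0/2}$,
respectively $|z|^{\gamma_1/2}$.
\end{example}

\begin{thebibliography}{9}

\bibitem{BD}
{\sc F.~Bianchi and T.-C.~Dinh}, {\em Equilibrium states of endomorphisms of
$\mathbb{P}^k$ II: spectral stability and limit theorems}.
arXiv:2204.02856, 2022.

\bibitem{DS}
{\sc T.-C.~Dinh and N.~Sibony}, {\em Decay of correlations and the central
limit theorem for meromorphic maps}, Comm. Pure Appl. Math., 59 (2006),
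pp.~754--768.

\bibitem{GGZ}
{\sc V.~Guedj, H.~Guenancia, and A.~Zeriahi}, {\em Diameter of K\"ahler
currents}, J. Reine Angew. Math., 820 (2025), pp.~115--152.

\bibitem{GPTW}
{\sc B.~Guo, D.~H.~Phong, F.~Tong, and C.~Wang}, {\em On the modulus of
continuity of solutions to complex Monge-Amp\`ere equations}.
arXiv:2112.02354, 2021.

\bibitem{Li}
{\sc Y.~Li}, {\em On collapsing Calabi-Yau fibrations}, J. Differential Geom.,
117 (2021), pp.~451--483.

\bibitem{Nguyen}
{\sc N.~C.~Nguyen}, {\em Fine properties of functions in complex Sobolev
spaces}. arXiv:2602.13968, 2026.

\bibitem{Vigny}
{\sc G.~Vigny}, {\em Dirichlet-like space and capacity in complex analysis in
several variables}, J. Funct. Anal., 252 (2007), pp.~247--277.

\bibitem{Vu}
{\sc D.-V.~Vu}, {\em Continuity of functions in complex Sobolev spaces}.
arXiv:2312.01635, 2023.

\end{thebibliography}

\end{document}
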